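# Three-Loop $\mathcal O(\alpha_t\alpha_s^2)$ Corrections to the Neutral Higgs Boson Masses in the CP-Violating NMSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Higgs mass calculation in the CP-violating Next-to-Minimal Supersymmetric Standard Model (NMSSM) to three loops, at $\mathcal O(\alpha_t\alpha_s^2)$, with electroweak gauge couplings and external momenta set to zero. At this order the effective potential contains only the harmonics $1$, $\cos\phi$ and $\cos2\phi$ of the phase $\phi=\arg(X_tM_3^*)$. The CP-conserving potential fixes two combinations of their coefficients. We compute the missing one for arbitrary top, stop and gluino masses. This gives an exact formula for the $5\times5$ neutral mass matrix, singlet entries included, in terms of the CP-conserving potential and four scalar integrals. For heavy stops with equal soft masses we evaluate these integrals in closed form for any gluino mass. Together with published real-parameter results, we obtain the three-loop matching condition for the quartic Higgs coupling with complex parameters, which so far had to be interpolated. For a degenerate spectrum we also give the explicit gluino-phase dependence of every entry of the mass matrix.

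## 1 Introduction

Supersymmetric models predict the mass of the observed Higgs boson, and the measurement is considerably more precise than the prediction. In the NMSSM with complex parameters, loop corrections also determine how strongly the five neutral Higgs states mix across CP. The largest corrections come from top quarks, stops and gluinos.

For the CP-violating NMSSM, the complete one-loop corrections were given in [1] and the $\mathcal O(\alpha_t\alpha_s)$ corrections in [2]. An automated two-loop calculation was presented in [3]. Dao, Gröber, Krause, Mühlleitner and Rzehak [4] added the $\mathcal O(\alpha_t^2)$ terms in a mixed $\overline{\rm DR}$–on-shell (OS) scheme and concluded that higher loop orders are needed. Since then, the two-loop $\mathcal O((\alpha_t+\alpha_\lambda+\alpha_\kappa)^2)$ terms [5] and an effective-theory calculation [6] have appeared. To our knowledge, the fixed-order calculations with CP violation all stop at two loops.

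For real parameters, the three-loop $\mathcal O(\alpha_t\alpha_s^2)$ corrections are known in the minimal model (MSSM), both as expansions in mass hierarchies [7, 8] and for general masses [9]. The associated matching condition was extracted in [10] and applied to the NMSSM, in the MSSM limit, in [11]. For complex parameters, Bahl, Sobolev and Weiglein [12] found a substitution rule at two loops but had to interpolate the three-loop term. Martin [13] derived the three-loop potential of a general softly broken theory in terms of 89 loop functions. That formula covers complex parameters implicitly, but its application to the MSSM was left open there.

In this paper we derive the exact continuation of the $\mathcal O(\alpha_t\alpha_s^2)$ corrections from real to complex parameters. The CP-conserving corrections are an input and are not recomputed. We show that exactly one further function is required, and we calculate it without any mass expansion. Its fully degenerate limit turns out to equal a coefficient in a real-parameter self-energy of [8], which provides an independent check.

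Section 2 fixes the notation. Section 3 derives the main results, Eqs. (12), (13) and (15). Section 4 contains the explicit formulae for heavy superpartners, and Section 5 concludes. The integrals are evaluated in the appendices.

## 2 The CP-Violating NMSSM

### 2.1 The Higgs Sector

We use the conventions of [4] and keep only the top Yukawa coupling. With $H_d\cdot H_u=H_d^0H_u^0-H_d^-H_u^+$, the superpotential is

$$
W=y_t(\hat H_u^0\hat Q_1-\hat H_u^+\hat Q_2)\hat U^c-\lambda\hat S\,\hat H_d\cdot\hat H_u+\tfrac13\kappa\hat S^3 . \tag{1}
$$

The soft Higgs terms are the masses $m_{H_d}^2,m_{H_u}^2,m_S^2$ and the couplings $-\lambda A_\lambda SH_d\cdot H_u+\frac13\kappa A_\kappa S^3+{\rm h.c.}$ We write

$$
H_d^0=\frac{v_d+h_d+ia_d}{\sqrt2},\quad
H_u^0=e^{i\varphi_u}\frac{v_u+h_u+ia_u}{\sqrt2},\quad
S=e^{i\varphi_s}\frac{v_s+h_s+ia_s}{\sqrt2}, \tag{2}
$$

with $v_d=vc_\beta$, $v_u=vs_\beta$ and $\mu_{\rm eff}=\lambda v_se^{i\varphi_s}/\sqrt2$. Dropping the Goldstone boson amounts to setting $a_d=s_\beta a$ and $a_u=c_\beta a$. The neutral basis is $\Phi=(h_d,h_u,h_s,a,a_s)$.

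### 2.2 The Squark and Gluino Sector

Let $q=(t_L,b_L)$ and $q^c$ be the two-component quark fields, $\tilde q$ and $\tilde q^c$ their scalar partners, and $\tilde g$ the gluino. In a constant Higgs background, which may have charged components,

$$
-\mathcal L\supset m_i\,q^cq_i+\xi_i\,\tilde q^c\tilde q_i+\tfrac12M_3\tilde g^a\tilde g^a
+\sqrt2g_s\,\tilde g^a\big(\tilde q_i^\dagger T^aq_i-q^cT^a\tilde q^{c\dagger}\big)+{\rm h.c.}, \tag{3}
$$

$$
m=y_t(H_u^0,-H_u^+),\qquad \xi=A_t\,m-y_t\lambda^*S^*(H_d^0,H_d^-)^* . \tag{4}
$$

We introduce the invariants

$$
\begin{aligned}
t&=m^\dagger m=y_t^2H_u^\dagger H_u,\\
u&=\xi^\dagger\xi=y_t^2\big[|A_t|^2H_u^\dagger H_u-2\,{\rm Re}(A_t\lambda SH_d\cdot H_u)+|\lambda S|^2H_d^\dagger H_d\big],\\
z&=M_3^*\,m^\dagger\xi=y_t^2M_3^*\big[A_tH_u^\dagger H_u-(\lambda SH_d\cdot H_u)^*\big].
\end{aligned} \tag{5}
$$

The combination $\Delta=tu-|z/M_3|^2$ vanishes on neutral backgrounds. We set $\phi=\arg z$. In the vacuum,

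$$
t=m_t^2,\quad u=t|X_t|^2,\quad z=tX_tM_3^*,\qquad X_t=A_t-\nu,\quad \nu=\mu_{\rm eff}^*e^{-i\varphi_u}\cot\beta . \tag{6}
$$

The remaining squark mass terms are $m_Q^2|\tilde q|^2+|m_i\tilde q_i|^2+(m_U^2+t)|\tilde q^c|^2$. We assume that all squark masses squared are positive.

In an $SU(2)_L$ frame with $m_2=0$, the chirality-changing Euclidean propagators are, with spinor and colour indices suppressed,

$$
\langle\tilde g\tilde g\rangle=M_3^*D_g,\qquad
\langle q_1q^c\rangle=m_1^*D_t,\qquad
\langle\tilde q^{c\dagger}\tilde q_1^\dagger\rangle=-\xi_1D_s , \tag{7}
$$

$$
D_g^{-1}=k^2+|M_3|^2,\quad D_t^{-1}=k^2+t,\quad
D_s^{-1}=(k^2+m_Q^2+t)(k^2+m_U^2+t)-u-\frac{\Delta}{k^2+m_Q^2}. \tag{8}
$$

The last expression follows by inverting the $3\times3$ quadratic form of $(\tilde q_1,\tilde q_2,\tilde q^{c\dagger})$. For $\Delta=0$ it equals $(k^2+m_{\tilde t_1}^2)(k^2+m_{\tilde t_2}^2)$. The three prefactors in Eq. (7) multiply to $-z$.

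## 3 The Three-Loop NMSSM Higgs Boson Masses

At zero external momentum, the correction $\Delta\mathcal M^2_{ij}=-\hat\Sigma_{ij}(0)$ to the mass matrix follows from the effective potential. The $\mathcal O(\alpha_t\alpha_s^{n-1})$ correction comes from the $n$-loop vacuum diagrams of supersymmetric QCD in the background (4). We call their sum $V^{(n)}$. The coloured sector is renormalized in the $\overline{\rm DR}'$ scheme [14] at the scale $Q$, and $a_3=g_s^2/(16\pi^2)$. Differentiating the potential with respect to field-dependent masses and phases is the method used at two loops in [15, 16].

### 3.1 The Phase Dependence of the Potential

Consider the following transformations: $SU(2)_L$ rotations, rephasings of the quark supermultiplets, and a common rephasing of the gluino and all squarks. They leave the interactions invariant, and their anomalies do not affect perturbation theory. With them we make $m_1$, $\xi_1$ and $\xi_2$ non-negative. The only phase left is then in $M_3^*=|M_3|e^{i\phi}$.

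Let a diagram contain $N$ quark–squark–gluino vertices of the type displayed in Eq. (3), of any flavour, and $\bar N$ conjugate ones. All other vertices contain equally many $\tilde g$ and $\tilde g^\dagger$. Counting the ends of gluino lines, the number of $\langle\tilde g\tilde g\rangle$ propagators exceeds that of $\langle\tilde g^\dagger\tilde g^\dagger\rangle$ propagators by $k=(N-\bar N)/2$. The diagram therefore depends on $\phi$ only through the factor $e^{ik\phi}$. Minimal subtraction of its divergences preserves this factor.

An $n$-loop diagram is of order $g_s^{2n-2}$, so $N+\bar N\le2n-2$. A CP transformation sends $\phi\to-\phi$ and leaves the vacuum energy unchanged. Hence, at every loop order,

$$
V^{(n)}=\sum_{k=0}^{n-1}V^{(n)}_k(t,u,|z|)\cos k\phi . \tag{9}
$$

The CP-conserving model gives the values at $\phi=0$ and $\phi=\pi$. These determine $V^{(2)}$, in line with the two-loop rule of [12]. At three loops we need one more function, $V_2^{(3)}$.

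### 3.2 The Second Harmonic

For $n=3$ and $k=2$ we must have $N=4$, $\bar N=0$ and no other vertex. Every propagator then changes chirality. This excludes the massless flavours and leaves only the propagators (7), which have no momenta in their numerators.

Call the two vertices in Eq. (3) $A$ (containing $q_1$) and $B$ (containing $q^c$). The contribution to $V^{(3)}$ is $-\frac14\langle A^2B^2\rangle_{\rm conn}$ per unit volume. The spinor algebra gives a factor $-2$ for each closed fermion loop. The two ways of contracting the quarks are equivalent, so we join $A_1B_1$ and $A_2B_2$ by quark lines and multiply by two. Five connected contractions remain:

| squark lines | gluino lines | fermion loops | colour factor$/(N_cC_F)$ | integral |
|---|---|---|---|---|
| $A_1B_1,\ A_2B_2$ | $A_1A_2,\ B_1B_2$ | 1 | $T_F$ | $R_g$ |
| $A_1B_1,\ A_2B_2$ | $A_1B_2,\ A_2B_1$ | 1 | $T_F$ | $R_g$ |
| $A_1B_2,\ A_2B_1$ | $A_1B_1,\ A_2B_2$ | 2 | $C_F$ | $R_s$ |
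| $A_1B_2,\ A_2B_1$ | $A_1B_2,\ A_2B_1$ | 1 | $C_F$ | $R_t$ |
| $A_1B_2,\ A_2B_1$ | $A_1A_2,\ B_1B_2$ | 1 | $C_F-C_A/2$ | $R_\times$ |

With $\int_k=\int {\rm d}^4k/\pi^2$ and $(D*D')(k)=\int_pD(p)D'(p+k)$, the integrals are

$$
\begin{aligned}
R_g&=\int_kD_g^2\,(D_t*D_s)^2,\qquad
R_s=\int_kD_s^2\,(D_g*D_t)^2,\qquad
R_t=\int_kD_t^2\,(D_g*D_s)^2,\\
R_\times&=\int_{k,q,p}D_t(k)D_t(q)\,D_g(p)D_s(p+k)D_g(p+k+q)D_s(p+q).
\end{aligned} \tag{10}
$$

Since $D_s\sim k^{-4}$, each has overall degree of divergence $-4$. The only divergent subgraphs are the two bubbles $D_g*D_t$ in $R_s$. Their poles are removed by the part of the $A_t$ counterterm proportional to $g_s^2M_3$. Including its single and double insertions replaces each bubble by $B(k^2;|M_3|^2,t)$, where

$$
B(s;x,y)=-\int_0^1{\rm d}\alpha\,\ln\frac{\alpha x+(1-\alpha)y+\alpha(1-\alpha)s}{Q^2}. \tag{11}
$$

From now on $R_s$ includes this replacement, and all four integrals are finite in four dimensions.

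Each row of the table carries the common factor $-\frac12(2g_s^2)^2N_cC_F\,z^2/(16\pi^2)^3$. Summing the rows, adding the complex conjugate and using $N_cC_F=4$, we obtain

$$
\begin{aligned}
V_2^{(3)}&=\frac{2a_3^2}{\pi^2}\,|z|^2\,\mathcal R,\\
\mathcal R&=2T_FR_g-2C_FR_s+C_FR_t+\Big(C_F-\frac{C_A}{2}\Big)R_\times
=R_g-\frac83R_s+\frac43R_t-\frac16R_\times .
\end{aligned} \tag{12}
$$

Let $V_\pm$ be the three-loop potential of the CP-conserving model at the same $t$, $u$ and $|M_3|$, with $z=\pm|z|$. For general masses it is given by the formula of [13]. Equation (9) implies $V_\pm=V_0^{(3)}\pm V_1^{(3)}+V_2^{(3)}$. Eliminating $V^{(3)}_0$ and $V^{(3)}_1$ gives our main result:

$$
\boxed{\;V^{(3)}=\cos^2\frac\phi2\;V_++\sin^2\frac\phi2\;V_--\frac{4a_3^2}{\pi^2}\,({\rm Im}\,z)^2\,\mathcal R\;} \tag{13}
$$

It holds for arbitrary masses and phases, and for both neutral and charged backgrounds. The function $\mathcal R$ does not depend on the masses of the other squarks.

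After partial fractioning $D_s$, the integrals $R_g$, $R_s$ and $R_t$ are one-dimensional integrals of the elementary function (11). The integral $R_\times$ becomes a combination of standard tetrahedron vacuum integrals [17, 18].

### 3.3 The Renormalization of the Higgs Sector

As in [4], we impose OS conditions on the five tadpoles and on $M_{H^\pm}^2$, the latter at zero momentum. These six conditions fix the finite counterterms of $m_{H_d}^2$, $m_{H_u}^2$, $m_S^2$, the complex $A_\lambda$ and ${\rm Im}A_\kappa$. The fields and all other parameters are renormalized minimally. Unlike [4], we also treat $v$ in this way. At our order the difference vanishes in the MSSM limit. The diagrams contain no Higgs propagators, so the lower-order OS counterterms are never inserted into them.

Expand $V^{(3)}$ in $I=(t,u,{\rm Re}\,z,{\rm Im}\,z)$ around the vacuum, and denote its derivatives by $V_{,a}$ and $V_{,ab}$. By Eq. (5), the linear term consists of three operators:

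- a multiple of $H_u^\dagger H_u$;
- a complex multiple of $SH_d\cdot H_u$, plus its conjugate;
- the term $V_{,u}\,y_t^2|\lambda S|^2H_d^\dagger H_d$.

Choose $\delta m_{H_u}^2$ and $\delta A_\lambda$ to cancel the first two. Choose $\delta m_{H_d}^2$ and $\delta m_S^2$ to turn the third, up to a constant, into

$$
V_{,u}\,y_t^2|\lambda|^2\big(|S|^2-v_s^2/2\big)\big(H_d^\dagger H_d-v_d^2/2\big).
$$

Every remaining term now has at least two factors that vanish in the vacuum, and none of these factors is linear in a charged field. No tadpole and no charged mass is generated. These counterterms therefore solve the six OS conditions.

To first order in the neutral fields, the invariants vary as

$$
\begin{gathered}
\delta t=t\tau,\qquad \delta z=z\tau-tM_3^*\nu\,\omega,\qquad \delta u=u\tau-2t\,{\rm Re}(X_t^*\nu\,\omega),\\
\tau=\frac{2h_u}{v_u},\qquad
\omega=\frac{h_d}{v_d}-\frac{h_u}{v_u}+\frac{h_s}{v_s}-i\Big(\frac{a}{vs_\beta c_\beta}+\frac{a_s}{v_s}\Big).
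\end{gathered} \tag{14}
$$

The renormalized three-loop correction to the $5\times5$ mass matrix is thus

$$
\boxed{\;\sum_{i,j}\Delta\mathcal M^2_{ij}\,\Phi_i\Phi_j=\sum_{a,b}V_{,ab}\,\delta I_a\,\delta I_b+2V_{,u}\,y_t^2|\lambda|^2v_dv_s\,h_dh_s\;} \tag{15}
$$

with $V^{(3)}$ from Eq. (13). The MSSM limit has not been taken. The matrix (15) is to be added to the one- and two-loop terms, computed with $\overline{\rm DR}'$ top/stop parameters, before solving for the poles.

### 3.4 Checks

**Two loops.** The same Feynman rules give

$$
V^{(2)}\supset\frac{4N_cC_F\,a_3}{16\pi^2}\;z\int_kD_s\,(D_g*D_t)+{\rm c.c.}, \tag{16}
$$

which is the known term proportional to $m_tm_{\tilde g}\sin2\theta_{\tilde t}$ [15].

**Scale dependence.** The running ${\rm d}A_t/{\rm d}\ln Q^2=4C_Fa_3M_3$ gives ${\rm d}u/{\rm d}\ln Q^2\supset4C_Fa_3(z+z^*)$ at fixed $\Delta$. Acting on the renormalized Eq. (16), it produces the second harmonic $16N_cC_F^2a_3^2z^2\int_kD_s^2B/(16\pi^2)+{\rm c.c.}$ The explicit $Q$ dependence of $R_s$ in Eq. (12) cancels this for all masses.

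**Combinatorics.** In a zero-dimensional Abelian model, $\langle A^2B^2\rangle=0$ because $(\tilde g\tilde g)^2=0$. With unit propagators the partition function is exactly $1+4g_s^2$, so the vacuum energy contains $+8g_s^4$. The table, with $N_c=T_F=C_F=1$ and $C_A=0$, gives $4g_s^4(2-2+1+1)=8g_s^4$.

The comparison with a full three-loop diagrammatic calculation follows in Section 4.3.

## 4 Analysis for Heavy Superpartners

### 4.1 The Matching Condition

When the squarks and the gluino are heavy, the potential splits into two parts. One is a power series in $t,u,z,z^*$. The other is the QCD potential of a top quark with an effective mass $\hat m$. We keep terms up to fourth order in the doublets.

The symmetries of Section 3.1 require $\hat m=b_0m+b_1M_3^*\xi$ with real $b_0,b_1$. Thus $|\hat m|^2$ is linear in $t$, $u$ and ${\rm Re}\,z$. Define $C(k^2)=D_g*D_s$ at zero background and $C_0=C(0)$. At one loop, $b_1=-2C_Fa_3C_0$.

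Since $z^2$ is already quartic in the doublets, the background can be set to zero in $\mathcal R$, except in one logarithm:

$$
R_t=C_0^2\ln\frac{Q^2}{t}+\bar R_t,\qquad
\bar R_t=-C_0^2-\int_0^\infty{\rm d}s\,\ln\frac{s}{Q^2}\,\frac{{\rm d}C^2}{{\rm d}s}. \tag{17}
$$

In the low-energy theory, a second harmonic at order $a_3^2$ arises only from expanding the one-loop term $-N_c|\hat m|^4[\ln(|\hat m|^2/Q^2)-\frac32]/(16\pi^2)$ to second order in $b_1$. It equals $N_cb_1^2z^2\ln(Q^2/t)/(16\pi^2)+{\rm c.c.}$ This is precisely the contribution of the logarithm in Eq. (17), which therefore cancels in the matching.

Write the Standard Model (SM) quartic term as $\frac12\hat\lambda|H|^4$. In the MSSM limit, write the three-loop threshold correction as $\hat\lambda\supset y^4a_3^2\,\Delta\lambda/(16\pi^2)$ with $y=y_ts_\beta$, as in [10]. For arbitrary $m_Q$, $m_U$ and $M_3$ we obtain

$$
\Delta\lambda=\cos^2\frac\phi2\,\Delta\lambda_++\sin^2\frac\phi2\,\Delta\lambda_--128\,\big[{\rm Im}(X_tM_3^*)\big]^2\,\bar{\mathcal R}. \tag{18}
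$$

Here $\bar{\mathcal R}$ is $\mathcal R$ with $R_t\to\bar R_t$. The coefficients $\Delta\lambda_\pm$ are the real-parameter results at $X_tM_3=\pm|X_tM_3|$, which [10] provides for a set of mass hierarchies. Equation (18) replaces the interpolation in the phase by an identity.

### 4.2 Closed Form for an Arbitrary Gluino Mass

Let $m_Q=m_U=M_S$ and use units with $M_S=1$. Define

$$
\begin{gathered}
\gamma=|M_3|^2,\quad l=\ln\gamma,\quad d=1-\gamma,\quad c=1-1/\gamma,\quad L=\ln Q^2,\quad \ell=-\ln t,\quad b=2+L-l,\\
Z(w)=2\zeta_3-2\,{\rm Li}_3(w),\qquad S_{12}=\frac12\int_0^d\frac{{\rm d}w}{w}\ln^2(1-w),\\
Y=\frac72\zeta_3-\frac32S_{12}-l\,{\rm Li}_2(d),\qquad
J=\frac{2}{\sqrt\gamma}\int_{|l|/2}^\infty\frac{\theta^2\,{\rm d}\theta}{\sinh\theta}.
\end{gathered} \tag{19}
$$

With $r=e^{-|l|/2}$ and $\chi_n={\rm Li}_n(r)-{\rm Li}_n(-r)$, one has $J=2(\chi_1\ln^2r-2\chi_2\ln r+2\chi_3)/\sqrt\gamma$. The appendices show that

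$$
\begin{aligned}
R_g&=\frac{Z(d)}{\gamma^2}-\frac{2\,{\rm Li}_2(d)}{\gamma d},\\
R_s&=\frac{b^2}{6}+\frac{b(\gamma d+l)}{3d^2}+\gamma^2Z(c)-\Big(1+2\gamma-\frac{2}{3d}\Big){\rm Li}_2(c)+\frac{\gamma l}{d}-\frac13,\\
R_t&=(\ell-1)\frac{(d+\gamma l)^2}{d^4}+\frac{\gamma}{d^4}\big[8(1+\gamma)Y-(1+6\gamma+\gamma^2)J\big]\\
&\quad+\Big[\frac{2\gamma(2+\gamma)l}{d^4}-\frac{1+9\gamma}{d^3}\Big]{\rm Li}_2(d)+\frac{3}{2d^2}+\frac{\gamma l}{d^3}+\frac{\gamma(2+5\gamma)l^2}{2d^4},\\
R_\times&=\frac12\,\partial_\gamma(\gamma G)+\frac{2Y-\gamma J+l\,{\rm Li}_2(d)}{d^2}-\frac Gd-\frac{Z(d)}{\gamma d},
\end{aligned} \tag{20}
$$

where

$$
G=\frac{1}{1+\gamma}\Big[3\zeta_3+Z(c)-\frac{Z(d)}{\gamma}+\frac{l^3-12S_{12}}{3d}\Big]. \tag{21}
$$

The poles at $d=0$ cancel. To take the limit $\gamma\to1$, use

$$
{\rm Li}_2(d)=-l-\frac{l^2}4-\frac{l^3}{36},\qquad S_{12}=\frac{l^2}4+\frac{l^3}{12}+\frac{l^4}{96},\qquad \sqrt\gamma\,J=7\zeta_3-\frac{l^2}4+\frac{l^4}{192},
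$$

each valid up to $\mathcal O(l^5)$. This gives

$$
\begin{gathered}
R_g=2\zeta_3-2,\quad R_s=2\zeta_3-\frac73+\frac{L+L^2}{6},\quad R_t=\frac\ell4+\frac12-\frac{7}{16}\zeta_3,\quad R_\times=\frac14,\\
\mathcal R=\frac{349}{72}-\frac{47}{12}\zeta_3-\frac49(L+L^2)+\frac\ell3 .
\end{gathered} \tag{22}
$$

### 4.3 Comparison with the Real MSSM

The pseudoscalar field shifts $\phi$, so $\mathcal R$ leaves a trace even when all parameters are real. Take the MSSM limit with $X_t=0$ and $\gamma=1$. Then $\delta u=0$ and $\delta z=-m_t^2A_t\omega$. The terms of order $A_t^2$ in Eq. (15) are

$$
\frac{4a_3^2}{\pi^2}\,m_t^4A_t^2\,\mathcal R\;{\rm Re}(\omega^2)
$$

and a multiple of $|\omega|^2$ from $V_0^{(3)}$.

Reference [8] renormalizes the pseudoscalar mass on shell instead of $M_{H^\pm}$. This changes the coefficient of $|\omega|^2$ so that the $aa$ entry vanishes, and the sum of the two terms becomes $(8a_3^2/\pi^2)\,m_t^4A_t^2\mathcal R\,({\rm Re}\,\omega)^2$. We therefore predict

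$$
\hat\Sigma_{h_dh_u}\supset\frac{a_3^2m_t^4A_t^2}{\pi^2v^2s_\beta c_\beta}\;8\mathcal R .
$$

Section 3 of [8] has the same prefactor, with $\sqrt2G_F=1/v^2$, multiplied by

$$
\frac{349}{9}-\frac{32}{9}l_{\mu t}-\frac{32}{9}l_{\mu t}^2-\Big(\frac{56}{9}+\frac{64}{9}l_{\mu t}\Big)l_{tS}-\frac{32}{9}l_{tS}^2-\frac{94}{3}\zeta_3, \tag{23}
$$

where $l_{\mu t}=L+\ell$ and $l_{tS}=-\ell$. This equals $8\mathcal R$ from Eq. (22), including the constant and the $\zeta_3$ term.

### 4.4 Results for a Degenerate Spectrum

Now let all soft squark masses and $|M_3|$ equal $M_S=1$. Define $x=X_tM_3^*=|x|e^{i\phi}$ and $n=\nu M_3^*$.

For real parameters, $\Delta\lambda$ is a quartic polynomial in $x$. Its odd coefficients $c_1$ and $c_3$ are given in Eq. (43) of [10]. Equations (18) and (22) then yield the complete phase dependence,

$$
\Delta\lambda(\phi)-\Delta\lambda(0)=(\cos\phi-1)\big(c_1|x|+c_3|x|^3\big)+(\cos2\phi-1)\,c_2|x|^2, \tag{24}
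$$

$$
\begin{aligned}
27c_1&=32(477\zeta_3-940)+7616L-11712L^2,\\
27c_3&=8(2722-2259\zeta_3)+160L+864L^2,\\
27c_2&=8376-6768\zeta_3-1344L-768L^2 .
\end{aligned} \tag{25}
$$

The coefficient $c_2=64\bar{\mathcal R}$ cannot be read off from the real-parameter $\Delta\lambda$.

For the mass matrix we set $Q=M_S$. At order $a_3^2$, the decomposition of Section 4.1 makes the quartic part of the potential a quadratic polynomial in the invariants, with coefficients polynomial in $\ell$. A term linear in ${\rm Re}\,z$ drops out of Eq. (15). The relevant terms that depend on the gluino phase are therefore

$$
V^{(3)}\supset\frac{a_3^2}{16\pi^2}\big[P_1(\ell)\,t\,{\rm Re}\,z+P_2(\ell)\,{\rm Re}(z^2)+P_3\,u\,{\rm Re}\,z\big],\qquad P_2=32\mathcal R . \tag{26}
$$

Let $h$ be the direction $(h_d,h_u)=(c_\beta,s_\beta)h$, and let a prime denote ${\rm d}/{\rm d}\ell$. For real $x$, each $P_k$ contributes $(2P_k-3P_k'+P_k'')x^k$ to $\Delta\mathcal M^2_{hh}$, in units of $y^4v^2a_3^2/(16\pi^2)$. According to Eqs. (27), (38), (39) and (41) of [10], the odd part of this entry is

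$$
\Big[-256\ell^2-\frac{1408}{9}\ell+\frac{8}{27}(1908\zeta_3-2776)\Big]x+\frac{8}{27}(2722-2259\zeta_3)\,x^3 .
$$

The map $P\mapsto2P-3P'+P''$ is invertible on polynomials, so this determines $P_1$ and $P_3$. Altogether,

$$
\begin{gathered}
P_1=-128\ell^2-\frac{4160}{9}\ell-\frac{26368}{27}+\frac{848}{3}\zeta_3,\\
P_2=\frac{32}{3}\ell+\frac{1396}{9}-\frac{376}{3}\zeta_3,\qquad
P_3=\frac{4}{27}(2722-2259\zeta_3).
\end{gathered} \tag{27}
$$

Put $\eta=x\tau-n\omega$ and $\rho=|x|^2\tau-2\,{\rm Re}(x^*n\omega)$. Inserting Eq. (26) into Eq. (15) gives the entire gluino-phase dependence of the $5\times5$ matrix at leading power in $v/M_S$:

$$
\begin{aligned}
\sum_{i,j}\Delta\mathcal M^2_{ij}\Phi_i\Phi_j\supset\frac{a_3^2m_t^4}{16\pi^2}\Big\{&\big[(P_1''-P_1')\,{\rm Re}\,x+P_2'\,{\rm Re}(x^2)\big]\tau^2+2(P_1-P_1')\,\tau\,{\rm Re}\,\eta\\
&+2P_2\,{\rm Re}(\eta^2)-4P_2'\,\tau\,{\rm Re}(x\eta)+2P_3\,\rho\,{\rm Re}\,\eta+8P_3|n|^2\,{\rm Re}\,x\,\frac{h_dh_s}{v_dv_s}\Big\}.
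\end{aligned} \tag{28}
$$

For example, its contribution to scalar–pseudoscalar mixing is

$$
\begin{aligned}
\Delta\mathcal M^2_{ha}\supset-\frac{a_3^2m_t^4}{8\pi^2v^2s_\beta c_\beta}\Big\{&(P_1-P_1')\,{\rm Im}\,n+2(P_2-P_2')\,{\rm Im}(xn)\\
&+P_3\big[|x|^2\,{\rm Im}\,n+2\,{\rm Re}\,x\;{\rm Im}(x^*n)\big]\Big\},
\end{aligned} \tag{29}
$$

and $\Delta\mathcal M^2_{ha_s}=(vs_\beta c_\beta/v_s)\,\Delta\mathcal M^2_{ha}$.

### 4.5 Discussion of the Size of the Corrections

The following estimates come from substituting representative values into the formulae above. Take $y=0.8$, $g_s=1$, $|x|^2=6$ and $Q=M_S=2$ TeV. For $M_h=125$ GeV, one unit of $\Delta\lambda$ then shifts $M_h$ by about $0.025$ MeV. At fixed $\overline{\rm DR}'$ parameters, the $hh$ entry of Eq. (28) corresponds to

$$
\Delta M_h\approx-0.5\ {\rm GeV}\cos\phi+14\ {\rm MeV}\cos2\phi .
$$

In the matching condition, $c_2\approx8.9$ at $L=0$, whereas the real-parameter $x^2$ coefficient of [10] is about $540$. The substitution $x\to|x|\cos\phi$ would thus overestimate the second harmonic by a factor of about 30.

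The second harmonic is larger when the matching is expressed through SM couplings. By Eq. (34) of [10], the conversion terms that can contain it are $-2\Delta_1\Delta\lambda^{(2)}+3\Delta_1^2\Delta\lambda^{(1)}$. At $L=0$ the ingredients are [10, 19]:

- the one-loop threshold of $y^2$, $\Delta_1=\frac83(1-{\rm Re}\,x)$;
- the one-loop coefficient $\Delta\lambda^{(1)}=6|x|^2-\frac12|x|^4$;
- the phase-dependent part of the two-loop coefficient, $\Delta\lambda^{(2)}\supset(-32+\frac{16}3|x|^2)\,{\rm Re}\,x$.

The coefficient of $\cos2\phi$ becomes

$$
\Big(\frac{2024}{9}-\frac{752}{3}\zeta_3\Big)|x|^2+\frac{704}{9}|x|^4-\frac{16}{3}|x|^6 . \tag{30}
$$

This is about $1200$ for $|x|^2=6$. In this parametrization, an interpolation linear in $\cos\phi$ overestimates $M_h$ by about 60 MeV at $\phi=\pi/2$.

## 5 Conclusions

We have extended the three-loop $\mathcal O(\alpha_t\alpha_s^2)$ Higgs mass corrections to the CP-violating NMSSM. Equations (12), (13) and (15) give the neutral mass matrix for arbitrary masses and phases in terms of the CP-conserving potential and four finite scalar integrals. For heavy stops with equal soft masses, Eq. (20) gives these integrals for any gluino mass. Equation (18) is the exact complex-parameter form of the three-loop matching condition, and Eq. (28) is the explicit gluino-phase dependence of the mass matrix for a degenerate spectrum.

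We have not written out the terms of the mass matrix that are independent of the gluino phase. They require the CP-conserving potential, some of whose derivatives are available only through the general formula of [13]. External momenta, electroweak gauge couplings and the orders $\alpha_t^2\alpha_s$ and $\alpha_t^3$ lie outside this calculation.

## Appendix

Throughout the appendices we use the notation of Eq. (19) and set the background to zero, so that $D_s=1/(k^2+1)^2$. For functions of $s=k^2$ we have $\int_k=\int_0^\infty s\,{\rm d}s$. All results are analytic in $\gamma>0$, so it suffices to take $\gamma<1$.

### A The Integrals $R_g$ and $R_s$

We have $B(s;\gamma,0)=b-(1+\gamma/s)\ln(1+s/\gamma)$ and $D_t*D_s=\ln(1+s)/s$. The substitutions $w=1/(1+s)$ and $w=\gamma/(\gamma+s)$ give, respectively,

$$
R_g=\int_0^1\frac{w\ln^2w\;{\rm d}w}{(1-w)(1-wd)^2},\qquad
R_s=\frac1{\gamma^2}\int_0^1\frac{w(1-w)\,{\rm d}w}{(1-cw)^4}\Big[b+\frac{\ln w}{1-w}\Big]^2 .
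$$

Let $U_j=\int_0^1{\rm d}w\,\ln^2w/(1-cw)^j$. Expanding in $c$ and continuing analytically gives

$$
cU_1=2\,{\rm Li}_3(c),\quad cU_2=2\,{\rm Li}_2(c),\quad cU_3={\rm Li}_2(c)+l,\quad 3cU_4=2\,{\rm Li}_2(c)+3l-d,
$$

$$
\int_0^1\frac{w(1-w)\,{\rm d}w}{(1-cw)^4}=\frac{\gamma^2}{6},\qquad
\int_0^1\frac{w\ln w\;{\rm d}w}{(1-cw)^4}=\frac{\gamma^2(\gamma d+l)}{6d^2}.
$$

By partial fractions, the $\ln^2w$ part of $\gamma^2R_s$ is $2\gamma^4\zeta_3-c(\gamma^4U_1+\gamma^3U_2+\gamma^2U_3)-\gamma U_4$. This yields $R_s$ in Eq. (20). The formulae for $U_1$ and $U_2$ with $c\to d$ yield $R_g$.

### B The Integral $R_t$

Set $\sigma=1+\gamma$, $s+\sigma=2\sqrt\gamma\cosh\theta$ and $\Lambda=s^2+2\sigma s+d^2$. In this appendix a prime denotes ${\rm d}/{\rm d}s$. The one-loop functions are

$$
F\equiv\int_0^1\frac{{\rm d}\alpha}{\alpha+(1-\alpha)\gamma+\alpha(1-\alpha)s}=\frac{2\theta}{\sqrt\Lambda},\qquad
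C=\frac{(s+d)F+l}{2s},
$$

$$
B(s;\gamma,1)=2+L-\frac l2-\frac{ld}{2s}-\frac{\theta\sqrt\Lambda}{s}.
$$

They obey

$$
(\Lambda F)'=(s+\sigma)F+2,\qquad(\Lambda F^2)'=4F. \tag{31}
$$

In particular $F=F_0+F_1s+\dots$ with $F_0=-l/d$ and $F_1=(2-\sigma F_0)/d^2$, and $C_0=(d+\gamma l)/d^2$.

Let "f.p." denote the finite part of an integral, obtained by dropping powers and logarithms of its lower cutoff in $s$. Define $f_j={\rm f.p.}\int F\,{\rm d}s/s^j$ and $e_j={\rm f.p.}\int F^2{\rm d}s/s^j$. Changing the variable to $\theta$ gives $e_0=J$. The Feynman parameter representation gives $f_1=2\,{\rm Li}_2(d)/d$.

For $e_1$ we use $d^2/(s\Lambda)=1/s-\Lambda'/(2\Lambda)-\sigma/\Lambda$ and

$$
\frac{s}{\sqrt\Lambda}=\frac{(1-e^{-\theta-l/2})(1-e^{-\theta+l/2})}{1-e^{-2\theta}} .
$$

Integrating by parts and expanding the three logarithms, we find

$$
{\rm f.p.}\!\int\theta^2\,{\rm d}\ln\frac{s}{\sqrt\Lambda}
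=\frac{l^2}{4}\ln d+2\zeta_3-l\zeta_2+\frac32{\rm Li}_3(\gamma)-\frac l2{\rm Li}_2(\gamma)=Y . \tag{32}
$$

The last step uses $S_{12}=\zeta_3-{\rm Li}_3(\gamma)+l\,{\rm Li}_2(\gamma)+\frac12l^2\ln d$ and the reflection formula for ${\rm Li}_2$. Hence $d^2e_1=4Y-\sigma J$.

Integration by parts with Eq. (31) gives the remaining integrals:

$$
d^2e_2=4F_0+4f_1-J-2\sigma e_1,\qquad
d^2f_2=2-\frac{2\gamma l}{d}-\sigma f_1,\qquad
d^2f_3=\frac{F_0+\sigma F_1}{4}-\frac{f_1}{2}-\frac{3\sigma f_2}{2}.
$$

Finally, $(s+d)^2=\Lambda-4\gamma s$ and ${\rm f.p.}\int\Lambda F^2{\rm d}s/s^3=F_1+2f_2$. Equation (17) therefore becomes

$$
R_t=C_0^2(\ell-1)+{\rm f.p.}\!\int C^2\frac{{\rm d}s}{s}
=C_0^2(\ell-1)+\frac14\big[F_1+2f_2-4\gamma e_2+2l(f_2+d\,f_3)\big].
$$

Collecting terms gives $R_t$ in Eq. (20).

### C The Integral $R_\times$

Let $N_1=p^2+\gamma$, $N_2=(p+k)^2+1$, $N_3=(p+k+q)^2+\gamma$ and $N_4=(p+q)^2+1$. Define

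$$
T_{n_1n_2n_3n_4}=\int_{k,q,p}\frac{1}{k^2q^2N_1^{n_1}N_2^{n_2}N_3^{n_3}N_4^{n_4}},
$$

and let $K_{n_1n_2n_3n_4}$ be the same integral without the factor $1/q^2$. We need $R_\times=T_{1212}$.

In $4-2\varepsilon$ dimensions, the vanishing of the integral of $\partial_q\cdot q$ gives the triangle rule [20],

$$
(n_3+n_4-2+2\varepsilon)\,T=\big[n_3\mathbf 3^+(\mathbf 2^--q^2-d)+n_4\mathbf 4^+(\mathbf 1^--q^2+d)\big]T, \tag{33}
$$

where $\mathbf j^\pm$ shifts $n_j$ by $\pm1$ and $q^2T=K$. Set $G=T_{1121}$ and $\tilde G=T_{1112}$. For the indices $(1,2,1,1)$ all terms are finite, and Eq. (33) reads

$$
d\,(R_\times-T_{1221})=K_{1221}+K_{1212}-G-T_{0212}. \tag{34}
$$

Differentiating $G$ with respect to the stop mass and using dimensional analysis gives $T_{1221}=\frac12\partial_\gamma(\gamma G)$. The five-line integrals are products of bubbles:

$$
T_{0212}=\int\frac{\ln^2(1+s)\,{\rm d}s}{s(s+\gamma)}=\frac{Z(d)}{\gamma},
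$$

$$
K_{1221}+K_{1212}=\int CF\,{\rm d}s=\frac{J+d\,e_1+lf_1}{2}=\frac{2Y-\gamma J+l\,{\rm Li}_2(d)}{d}.
$$

It remains to find $G$. The tetrahedron has the known pole $T_{1111}=2\zeta_3/\varepsilon+\mathcal O(1)$ [17]. Its scaling with the masses, and Eq. (33) for the indices $(1,1,1,1)$, give

$$
\gamma G+\tilde G=3\zeta_3,\qquad
d\,(G-\tilde G)=(T_{1021}-K_{1121})+(T_{0112}-K_{1112})-4\zeta_3 . \tag{35}
$$

Within each bracket, the poles of the bubbles multiply the same two-loop integral and cancel. The leading large-$s$ behaviour of the two integrands also cancels, for any $\varepsilon$. We may therefore work in four dimensions, with subtracted bubbles at $L=0$ and a common cutoff $s<e^{\Omega}$:

$$
\begin{aligned}
T_{1021}&=\int\frac{B(s;\gamma,0)\ln(1+s/\gamma)}{s+1}\,{\rm d}s\\
&=(2-l)\Big[\frac{(\Omega-l)^2}{2}+{\rm Li}_2(c)\Big]-\frac{(\Omega-l)^3}{3}-2\gamma\zeta_3-2d\,{\rm Li}_3(c),\\
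T_{0112}&=\int\frac{B(s;1,0)\ln(1+s)}{s+\gamma}\,{\rm d}s
=\Omega^2+2\,{\rm Li}_2(d)-\frac{\Omega^3}{3}-\frac{2\zeta_3}{\gamma}+\frac{2d}{\gamma}{\rm Li}_3(d),\\
K_{1121}+K_{1112}&=\int B(s;\gamma,1)\,F\,{\rm d}s\\
&=\Big(2-\frac l2\Big)(\Omega^2-l\Omega)-\frac23\Big(\Omega-\frac l2\Big)^3-\frac{l^3}{12}-8\zeta_3+4S_{12}+l\,{\rm Li}_2(d).
\end{aligned}
$$

The last line uses $F=(\theta^2)'$ and Eq. (32), which implies

$$
{\rm f.p.}\!\int\theta^2\frac{{\rm d}s}{s}=Y+\int\theta^2\coth\theta\,{\rm d}\theta
=Y+\frac13\Big(\Omega-\frac l2\Big)^3+\frac{l^3}{24}+\frac{\zeta_3-S_{12}}{2}.
$$

The cutoff cancels in Eq. (35). With ${\rm Li}_2(c)=-{\rm Li}_2(d)-l^2/2$ we obtain

$$
d\,(G-\tilde G)=\frac{l^3}{3}-4S_{12}+d\Big[Z(c)-\frac{Z(d)}{\gamma}\Big].
$$

Together with the first relation in Eq. (35), this proves Eq. (21). Equation (34) then gives $R_\times$ in Eq. (20).
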